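# Tevelev's $2^g$ from Jacobi inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev proved that the scattering amplitude map $\mathrm{Pic}^{g+1}C\dashrightarrow M_{0,g+3}$ of a general pointed curve has degree $2^g$. We give a short proof that keeps the curve fixed and uses no characteristic classes. We prescribe values of very different sizes at the marked points. The interpolating functions then fall into $g+1$ groups, and Jacobi inversion shows that the groups have sizes $\binom g0,\dots,\binom gg$. A short supplement extends the theorem to every smooth curve with arbitrary distinct marked points.

## 1. Introduction

Let $C$ be a smooth connected projective complex curve of genus $g$, with distinct points $p_1,\dots,p_{g+3}$. A base-point-free line bundle $L$ of degree $g+1$ with $h^0(L)=2$ defines a map $\varphi_L:C\to\mathbb P^1$, up to a Möbius transformation. The *scattering amplitude map* is
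$$\Lambda:\mathrm{Pic}^{g+1}C\dashrightarrow M_{0,g+3},\qquad L\mapsto[\varphi_L(p_1),\dots,\varphi_L(p_{g+3})].$$
We regard it as a morphism on the open set of such $L$ for which the points $\varphi_L(p_i)$ are distinct. Tevelev's theorem [T, Theorem 1.13] states that $\Lambda$ has degree $2^g$ for a general pointed curve.

### Previous proofs

- Tevelev [T, Theorem 6.2] computes the degree for hyperelliptic curves with no two marked points conjugate, using the Jacobi–Mumford matrix model. He obtains the upper bound $2^g$ for all smooth curves from real M-curves, and combines the two results [T, §8].
- Cela, Pandharipande and Schmitt [CPS] derive a recursion by excess intersection theory on spaces of admissible covers. They show that the analogous count of maps of degree $d$ is $2^g$ for every $d\ge g+1$.
- Farkas and Lian [FL] reduce to genus zero by limit linear series and then intersect pullbacks of Schubert cycles. They also treat maps to $\mathbb P^r$.
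- Cavalieri and Dawson [CD] prove a tropical correspondence theorem and enumerate tropical covers.
- The shortest computations of the number itself are cohomological. Bertram, Daskalopoulos and Wentworth [BDW] use projective bundles over the Jacobian, for $d>2g-2$. Buch and Pandharipande [BP] use quantum cohomology. The closely related count of maximal line subbundles of a rank two bundle, which goes back to Segre, follows from Grothendieck–Riemann–Roch and the Thom–Porteous formula (see [G, §4]). To deduce Tevelev's theorem from such a computation, one must also prove transversality and exclude degenerate solutions.

### Results

Fix integers
$$d\ge g+1,\qquad n=2d+1-g,$$
so that $n\ge d+2\ge g+3$. Tevelev's case is $d=g+1$, $n=g+3$. Larger $d$ requires no extra work.

Given distinct points $p=(p_1,\dots,p_n)$ of $C$ and values $q\in(\mathbb C^*)^n$, a *solution* is a meromorphic function $f$ of degree $d$ with $f(p_i)=q_i$ for all $i$. Let $N(p,q)$ be the number of solutions. Throughout, "general" means outside a proper Zariski closed subset.

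**Theorem A.** *For every $C$ and general $p\in C^n$, there is an $\varepsilon>0$ such that $N(p,q)=2^g$ whenever*
$$|q_i|<\varepsilon\,|q_{i+1}|\qquad(1\le i<n).\tag{1}$$

**Corollary B (Tevelev's theorem).** *For every $C$ and general marked points, $\Lambda$ is dominant of degree $2^g$.*

**Theorem C.** *For every $C$ and every choice of distinct points $p_1,\dots,p_n$, we have $N(p,q)=2^g$ for general $q$. The map $\Lambda$ has degree $2^g$ for every smooth curve with $g+3$ distinct marked points.*

The main contribution is the proof of Theorem A and Corollary B in §§3–4. It involves no degeneration of $C$, no Brill–Noether theorem, and no Chern, Schubert or virtual classes. Its only enumerative input is that a general divisor class of degree $g$ contains exactly one effective divisor. Theorem C removes the generality hypothesis on the marked points and is not needed for Corollary B.

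### The idea

Suppose $|q_1|\ll\dots\ll|q_n|$. Dividing a solution by $q_k$ gives a function that is nearly $0$ at $p_1,\dots,p_{k-1}$ and nearly $\infty$ at $p_{k+1},\dots,p_n$. For the right $k$, this function is close to one of degree $d$ that has zeros and poles at these $n-1$ points. That leaves $2d-(n-1)=g$ further zeros and poles. If $a$ of them are zeros, Abel's theorem leaves $\binom ga$ possibilities. Summing over $a$ gives $2^g$.

Specializing the target points is also a theme of [L] and [CD], in both cases combined with a degeneration of the curve. The limiting equations (5) below are those of the standard degeneration of the diagonal in $\mathbb P^{n-1}\times\mathbb P^{n-1}$. Lemmas 1 and 3 are classical facts, for which we include proofs. The sum $\sum_a\binom ga$ also appears as a Chern number of a twisted Picard bundle in work of Moretti and Rojas [MR]. To my knowledge the proof given here is new.

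## 2. Notation and standard facts

Let $C_e$ be the smooth projective variety of effective divisors of degree $e$ on $C$. Besides Riemann–Roch, we use the following textbook facts [ACGH, Chapters I and IV].

**Abel–Jacobi theory.** The Jacobian $J=\mathrm{Pic}^0C$ is a complex torus of dimension $g$. The maps $C_e\to\mathrm{Pic}^eC$ are morphisms, and $C_g\to\mathrm{Pic}^gC$ has degree one (Jacobi inversion).

**Families of line bundles.** Let $T$ be a reduced variety, possibly reducible. Two line bundles on $T\times C$ that are isomorphic on every fibre $\{t\}\times C$ are isomorphic locally over $T$. This follows from the universal property of the Poincaré bundle.

We work on the compact variety
$$X=\{(A,B)\in C_d\times C_d:\ A\sim B\}.$$
A point of $X$ determines, up to a scalar, a function $f$ with divisor $A-B$. This function has degree $d$ exactly when $A$ and $B$ are disjoint. For given $q$, a solution is determined by its divisors of zeros and poles, so we regard solutions as points of $X$.

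Over a small open set $U\subset X$, the two universal divisors in $U\times C$ define isomorphic line bundles. They are therefore cut out by two sections $s,t$ of one line bundle, and we may take $f=s/t$. Evaluating $s$ and $t$ at $p_i$ in a local trivialization gives holomorphic functions $u_i,v_i$ on $U$ with
$$u_i=0\iff p_i\in A,\qquad v_i=0\iff p_i\in B,\qquad f(p_i)=u_i/v_i.\tag{2}$$
The last formula holds unless $u_i=v_i=0$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $a,b\ge0$ and $a+b=g$. The difference map*
$$\delta:C_a\times C_b\to\mathrm{Pic}^{a-b}C,\qquad(D,E)\mapsto[D-E]$$
*has degree $\binom ga$. In particular, it is surjective.*

*Proof.* Fix $o\in C$. For signs $\eta_1,\dots,\eta_g\in\{\pm1\}$, consider
$$\sigma_\eta:C^g\to J,\qquad (x_1,\dots,x_g)\mapsto\sum_j\eta_j[x_j-o].$$
Let $\Omega$ be a nonzero translation-invariant holomorphic $g$-form on $J$. In linear coordinates on $J$, changing one sign negates one column of the Jacobian matrix of $\sigma_\eta$, and so negates $\sigma_\eta^*\Omega$. Hence $\sigma_\eta^*(\Omega\wedge\overline\Omega)$ is independent of $\eta$. Integrating over $C^g$ shows that $\deg\sigma_\eta$ is independent of $\eta$.

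When all signs are positive, this degree is $g!$ by Jacobi inversion. When $a$ signs are positive and $b$ are negative, it is $a!\,b!\deg\delta$. ∎

### The limiting solutions

For $1\le k\le n$, let $S_k\subset X$ be the set of pairs of the form
$$A=p_1+\dots+p_{k-1}+D,\qquad B=p_{k+1}+\dots+p_n+E\tag{3}$$
with $D,E$ effective. Their degrees are $a=d+1-k$ and $b=d-n+k$, so $a+b=g$.

The set $S_k$ is empty unless $0\le a\le g$. Each such $a$ occurs for exactly one $k$, and then $S_k$ is identified with the fibre of $\delta$ over
$$\xi_k=\Big[\sum_{i>k}p_i-\sum_{i<k}p_i\Big].$$
Put $S=\bigcup_kS_k$.

**Lemma 2.** *For general $p$, the set $S$ has exactly $2^g$ points. At each of them:*

1. *$\delta$ is a local isomorphism at $(D,E)$;*
2. *$D+E$ contains no marked point;*
3. *$A$ and $B$ are disjoint.*

*Proof.* Fix $k$ with $0\le a\le g$. By Lemma 1, $\delta$ is an unramified covering with $\binom ga$ sheets outside a proper closed subset $Z\subset\mathrm{Pic}^{a-b}C$. For $x\in C$, the set
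$$Z(x)=\delta\big(\{(D,E):x\in D+E\}\big)$$
is also a proper closed subset, because its dimension is less than $g$.

For each $i$, the condition $\xi_k\in Z\cup Z(p_i)$ is Zariski closed in $p$. It does not hold identically. Indeed, once $p_i$ is fixed, the signed sum $\xi_k$ still involves at least $n-2\ge g$ free points, so it takes every value by Lemma 1.

Thus a general $p$ satisfies $\xi_k\notin Z\cup Z(p_i)$ for all $i$ and all relevant $k$. This gives $|S_k|=\binom ga$ and assertions 1 and 2.

A common point of $D$ and $E$ could be moved without changing $D-E$, contradicting assertion 1. Together with assertion 2, this gives assertion 3.

Finally, $p_k$ is the only marked point outside $A+B$. So the sets $S_k$ are disjoint, and $|S|=\sum_a\binom ga=2^g$. ∎

Fix $p$ as in Lemma 2.

### Step 1: there is exactly one solution near each point of $S$

Let $z\in S_k$. By assertion 2, the marked points in (3) occur with multiplicity one. So the pairs in $C_d\times C_d$ near $z$ are uniquely of the form
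$$A'=x_1+\dots+x_{k-1}+D',\qquad B'=x_{k+1}+\dots+x_n+E',$$
with $x_i$ near $p_i$ and $(D',E')$ near $(D,E)$. The condition $A'\sim B'$ reads
$$\delta(D',E')=\Big[\sum_{i>k}x_i-\sum_{i<k}x_i\Big].$$
By assertion 1, this determines $(D',E')$ as a holomorphic function of the $x_i$. Identify $x_i$ with its value in a local coordinate $\zeta_i$ centred at $p_i$. Then $X$ is smooth at $z$, and $(x_i)_{i\ne k}$ is a coordinate system centred at $z$.

Let $f$ be the function with divisor $A'-B'$, normalized by $f(p_k)=1$. Set
$$w_i=f(p_i)=\frac{u_iv_k}{v_iu_k}\quad(i<k),\qquad w_i=\frac1{f(p_i)}=\frac{v_iu_k}{u_iv_k}\quad(i>k).$$
For $i<k$, the local equation of $A'$ near $p_i$ is $\zeta_i-x_i$, so $u_i$ is $x_i$ times a unit. The same holds for $v_i$ when $i>k$. All other factors in these formulas are units, by (2).

Thus each $w_i$ is $x_i$ times a unit, and $(w_i)_{i\ne k}$ is also a coordinate system centred at $z$. Choose $0<\rho<1$ so small that the coordinate polydiscs
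$$U_z=\{|w_i|<\rho\text{ for all }i\ne k\},\qquad z\in S,$$
are defined, are pairwise disjoint, and consist of pairs of disjoint divisors. The last requirement can be met by assertion 3.

A point of $U_z$ represents a solution, namely $q_kf$, exactly when
$$w_i=q_i/q_k\quad(i<k),\qquad w_i=q_k/q_i\quad(i>k).\tag{4}$$
If (1) holds with $\varepsilon\le\rho$, all these ratios have modulus less than $\rho$. So each $U_z$ contains exactly one solution.

### Step 2: for small $\varepsilon$ there are no other solutions

Suppose not. Then there are vectors $q^{(m)}$ with $q_i^{(m)}/q_j^{(m)}\to0$ for all $i<j$, and corresponding solutions $z_m\in X$ outside the open set $\bigcup_{z\in S}U_z$. Since $X$ is compact, we may assume that $z_m$ converges to a point $(A,B)\notin S$.

Apply (2) near $(A,B)$. At $z_m$ we have
$$u_iv_j=\frac{q_i^{(m)}}{q_j^{(m)}}\,u_jv_i.$$
Passing to the limit gives
$$u_iv_j=0\ \text{ at }(A,B)\qquad\text{for all }i<j.\tag{5}$$
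In other words, for all $i<j$, either $p_i\in A$ or $p_j\in B$.

Since $\deg A=d<n$, there is a least index $k$ with $p_k\notin A$. Then $A$ contains $p_1,\dots,p_{k-1}$, and (5) shows that $B$ contains $p_{k+1},\dots,p_n$. Hence $(A,B)\in S_k$, a contradiction.

Therefore $N(p,q)=|S|=2^g$ for small $\varepsilon$. ∎

## 4. From functions to line bundles

To deduce Corollary B, we must check that for general $q$ the solutions come from complete pencils. This is a dimension count. Recall that a divisor $A$ is *special* if $h^0(K-A)>0$, where $K$ is a canonical divisor.

**Lemma 3.** *Let $e\ge0$. The nonzero meromorphic functions of degree $e$ with special zero divisor form a family of dimension at most $e+1$. Those with nonspecial zero divisor form a family of dimension at most $2e+1-g$.*

*Proof.* Such a function is given by its zero divisor $A$, its pole divisor $B\in|A|$, and a scalar. Fix $h=h^0(K-A)$. By Riemann–Roch, $\dim|A|=e-g+h$. If $h=0$, the total dimension is at most $e+(e-g)+1$.

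Suppose $h>0$. The pairs of effective divisors $(A,F)$ with $A+F\in|K|$ form a family of dimension at most $g-1$, since each canonical divisor has finitely many subdivisors. For a given $A$, the divisor $F$ moves in dimension $h-1$. So $A$ moves in dimension at most $g-h$, and the total is at most
$$(g-h)+(e-g+h)+1=e+1.\qquad∎$$

*Proof of Corollary B.* Take $d=g+1$ and $n=g+3$. Since $d+1<n$, Lemma 3 shows that for general $q$ no solution has a special zero divisor. Every solution $f$ then gives a base-point-free line bundle $L=f^*\mathcal O(1)$ with $h^0(L)=2$ and $\Lambda(L)=[q]$.

Conversely, if $\Lambda(L)=[q]$, exactly one Möbius transformation turns $\varphi_L$ into a solution. Hence
$$\#\Lambda^{-1}([q])=N(p,q)\qquad\text{for general }q.\tag{6}$$
This holds for any distinct marked points.

The region (1) is nonempty and open in the Euclidean topology, so it is Zariski dense. By Theorem A and (6), for general $p$ the general fibre of $\Lambda$ has $2^g$ points. ∎

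This completes the proof of Tevelev's theorem.

## 5. Arbitrary marked points

*Proof of Theorem C.* Fix any distinct points $p_1,\dots,p_n$. We show that, for general $q$, the function $N$ is constant near $(p,q)$.

Call $(A,B)\in X$ a *weak solution* if
$$q_ju_iv_j=q_iu_jv_i\qquad\text{for all }i,j.$$
This condition does not depend on the local trivializations. It is closed in $(A,B,p,q)$, because $u_i$ and $v_i$ also depend holomorphically on $p_i$. Every solution is a weak solution.

Consider a weak solution. Since $n>d$, both vectors $(u_i)$ and $(q_iv_i)$ are nonzero, so they are nonzero multiples of each other. By (2), some function $f$ with divisor $A-B$ satisfies $f(p_i)=q_i$ whenever $p_i$ is not a common point of $A$ and $B$.

If $f$ has degree $e$, the common part of $A$ and $B$ has degree $d-e$. So $f$ takes at least $n-d+e$ of the prescribed values. For $e<d$ we have
$$n-d+e=e+d+1-g>\max(e+1,\ 2e+1-g).$$
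By Lemma 3, this cannot happen for general $q$. The same lemma excludes the case where $e=d$ and $A$ is special, since $n>d+1$.

Thus, for general $q$, all weak solutions are solutions. They lie in the open set $X^\circ\subset X$ of pairs of disjoint nonspecial divisors containing no marked point. The map $C_d\to\mathrm{Pic}^dC$ is a submersion at nonspecial divisors [ACGH, Chapter IV, §1]. Hence $X^\circ$ is smooth of dimension $2d-g=n-1$.

The solutions form the fibre over the class of $q$ of the morphism
$$X^\circ\to(\mathbb C^*)^n/\mathbb C^*,\qquad(A,B)\mapsto[f(p_1):\dots:f(p_n)].$$
Source and target have the same dimension. By generic smoothness, for general $q$ this fibre is finite, and the morphism is a local isomorphism at each of its points.

Fix such a $q$. By the implicit function theorem, each solution has a neighbourhood in $X$ containing exactly one solution for every $(p',q')$ sufficiently near $(p,q)$. There are no other solutions for $(p',q')$ sufficiently near $(p,q)$. Otherwise, by compactness of $X$, they would accumulate at a further weak solution for $(p,q)$. Therefore
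$$N(p',q')=N(p,q)\qquad\text{for all }(p',q')\text{ near }(p,q).$$

Choose $p'$ near $p$ satisfying Theorem A. Since the region (1) is Zariski dense, $N(p',q')=2^g$ for general $q'$, and we may choose such a $q'$ near $q$. Hence $N(p,q)=2^g$. The assertion about $\Lambda$ follows from (6). ∎

## 6. The individual binomial coefficients

The proof also explains the partial binomial sums found by recursion in [CPS]. Take $p$ general and $1\le r\le d$. Prescribe $q_1=\dots=q_r=0$, and let the remaining values be nonzero and satisfy (1) for $i>r$.

Step 2 still applies, because $u_i$ already vanishes along the sequence for $i\le r$. In Step 1, a polydisc around a point of $S_k$ contains no solution if $k\le r$, since $f(p_k)\ne0$ there. If $k>r$, it contains exactly one, by (4). The number of solutions is therefore
$$\sum_{k>r}|S_k|=\sum_{a=0}^{d-r}\binom ga.$$
By Zariski density, this is also the count for general $q_{r+1},\dots,q_n$. For $d=g+1$ it equals $2^g-\sum_{i=0}^{r-2}\binom gi$. These are the numbers of [CPS, Theorems 2 and 3], which count maps with $r$ marked points in one fibre.
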